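\documentclass[aps,prd,amsmath,amssymb,10pt]{revtex4-2}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\allowdisplaybreaks
\begin{document}

\title{A bound on the $D^{*}\bar{D}D$ triangle lineshape in $e^{+}e^{-}\to J/\psi\,\pi^{+}\pi^{-}$ and a test for isovector $1^{--}$ hidden charm states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how a hidden charm state with $(I,J^{PC})=(1,1^{--})$ can be told apart from $D^*\bar D$ rescattering in $e^+e^-\to J/\psi\,\pi^+\pi^-$. The existing proposal compares two fitted model spectra. We replace this comparison by an inequality with no fitted parameter. An explicit event weight gives the intensity $\mathcal I$ of the $J^P=1^-$ $J/\psi\pi$ amplitude. It removes exactly any $\pi\pi$ $S$ wave, any term that conserves the charmonium spin, and the reflection of the signal. For pointlike vertices we prove that the relativistic $D^*\bar DD$ loop moves in the Argand plane only along directions in a sector of opening $90^\circ+\delta$, where $\delta\le21.6^\circ$ for $\sqrt s\le4.0$~GeV. Hence $\mathcal I(M_2)\le K[\mathcal I(M_1)+\mathcal I(M_3)]$ for any three masses $M_1<M_2<M_3$, any complex coupling and any constant production term, with $K=1/(1-\sin\delta)\le1.59$. In the heavy-meson limit $K=1$, and near threshold this value survives the leading form-factor correction. A Breit--Wigner peak of width $\Gamma$ violates the bound once the outer masses are more than about $0.74\,\Gamma$ from its center. In the effective-range approximation, a violation forces a pole within an explicit distance of the $D\bar D$ threshold.
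\end{abstract}

\maketitle

\section{Introduction}

The annihilation of $e^+e^-$ into $J/\psi\,\pi^+\pi^-$ led to the discovery of the $Z_c(3900)$~\cite{BESZc,BelleZc}, and it remains a main source of information on charged states with hidden charm (see Refs.~\cite{GuoRMP,Brambilla} for reviews). Many of these structures lie close to open-charm thresholds. There, rescattering generates cusps and triangle singularities (TS)~\cite{Landau,Coleman,GLS}, so one must decide in each case whether the data require a pole.

The region $\sqrt s=3.8$--$4.0$~GeV contains the $D^*\bar D+c.c.$ threshold and the $G(3900)$ structure of $e^+e^-\to D\bar D$~\cite{BESDD,Lin}. Wang and Zhao~\cite{WZ} pointed out that the $D^*\bar DD$ triangle loop in this region feeds the $P$-wave $D\bar D\to J/\psi\pi$ transition, with $(I,J^{PC})=(1,1^{--})$. Here $C$ refers to the neutral member of the triplet. They fitted the measured cross section~\cite{BEScs} with a contact transition and with a resonant one, and found that the two predicted $J/\psi\pi$ spectra differ markedly. Interest in this channel has since grown. BESIII has reported a charged structure $X(3790)$ with $J^P=1^-$ in $e^+e^-\to D^0D^-\pi^+$ at 4.682~GeV~\cite{X3790}, and a reflection of excited charmed mesons has been proposed as its origin~\cite{SGL}. A signal in $J/\psi\pi$ would not suffer from such reflections.

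Several ways to separate poles from kinematic effects are known. One can follow a structure as the beam energy changes~\cite{WHZ,LOZ}, or compare the elastic and inelastic channels at an $S$-wave threshold~\cite{GHWZ,DGZ}. The closest work to ours is that of Wang, Liu and Zhao~\cite{WLZ}, who examined twelve combinations of vertices in a triangle loop. For two of them, one having the spin structure met here, they found that the Landau logarithm and the threshold square root both cancel. These are local expansions about the singular points. They do not limit the peak that the rest of the loop can form by interference.

Two obstacles thus remain in the proposal of Ref.~\cite{WZ}. First, the $J/\psi\pi$ spectrum is dominated by other amplitudes and does not measure the spin and parity of a peak. Second, a comparison of two fitted curves does not tell us which lineshapes are impossible without a pole. We address both. We construct angular weights that give the $1^-$ amplitude without a model for the dominant background. We then derive a bound on its lineshape that holds over the whole spectrum and at every beam energy. The assumptions are stated in Eqs.~\eqref{eq:amp} and \eqref{eq:null}, and we examine how far they can be relaxed.

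The amplitudes, the loop and the weights are treated in Sec.~\ref{sec:form}. The bound and its consequences are given in Sec.~\ref{sec:res}, and Sec.~\ref{sec:sum} contains a summary.

\section{Formalism}\label{sec:form}

\subsection{Tree and Loop Amplitudes}

We consider $\gamma^*(P)\to\pi^-(p_1)\,\pi^+(p_2)\,J/\psi(p_3)$, with
\begin{equation}
s=P^2,\qquad t=(p_2+p_3)^2,\qquad u=(p_1+p_3)^2 .
\end{equation}
The polarization vectors $\varepsilon_\gamma$ and $\varepsilon_\psi$ are taken real. The energy $\sqrt s$ is held fixed, and the dependence on it is usually not written.

A vertex $1^-\to1^-0^-$ has a single Lorentz structure, the $\epsilon$ tensor. A $J^P=1^-$ system of $J/\psi\pi^+$ is produced through one such vertex and decays through another. Its amplitude is therefore one function $F(t)$ times
\begin{equation}\label{eq:X}
X_t=\det\begin{pmatrix}
\varepsilon_\gamma\cdot\varepsilon_\psi&\varepsilon_\gamma\cdot p_3&\varepsilon_\gamma\cdot p_2\\
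P\cdot\varepsilon_\psi&P\cdot p_3&P\cdot p_2\\
p_1\cdot\varepsilon_\psi&p_1\cdot p_3&p_1\cdot p_2
\end{pmatrix}.
\end{equation}
Charge conjugation adds $F(u)X_u$, where $X_u$ follows from $p_1\leftrightarrow p_2$. We write the full amplitude as
\begin{equation}\label{eq:amp}
\mathcal M=-A(t,u)\,\varepsilon_\gamma\cdot\varepsilon_\psi
+B(t,u)\,(\varepsilon_\gamma\cdot p_3)(\varepsilon_\psi\cdot P)
+F(t)X_t+F(u)X_u ,
\end{equation}
where $A$ and $B$ are \emph{arbitrary} complex functions on the Dalitz plot.

The first two terms contain both helicity amplitudes of a general $\pi\pi$ $S$ wave, with any final-state interaction. They also contain every amplitude proportional to $\varepsilon_\gamma\cdot\varepsilon_\psi$, such as the spin-conserving $\pi\pi$ $D$ wave~\cite{BrownCahn}. The tree amplitude of Ref.~\cite{WZ} is the case of constant $A$ and $B=0$. Since $A$ alone can reproduce any Dalitz density, an unweighted mass spectrum cannot show that $F\ne0$.

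In the triangle loop the photon produces a $D^*(q_1)$ and a spectator $\bar D(q_2)$, or their antiparticles. The $D^*$ emits the $\pi^-$ and turns into a $D(q_3)$, and the pair $(q_2,q_3)$ rescatters into $J/\psi\pi^+$. Thus $q_1=P-q_2$ and $q_3=Q-q_2$, with $Q=P-p_1$. There are two charge assignments,
\begin{equation}\label{eq:masses}
(m_1,m_2,m_3)=(m_{D^{*\pm}},m_{D^\pm},m_{D^0})\quad\text{and}\quad(m_{D^{*0}},m_{D^0},m_{D^\pm}) .
\end{equation}
We use $m_{D^0}=1864.84$, $m_{D^\pm}=1869.66$, $m_{D^{*0}}=2006.85$, $m_{D^{*\pm}}=2010.26$ and $m_\pi=139.57$~MeV~\cite{PDG}. The $D^*$ widths, which are below 0.1~MeV, are neglected.

With the vertices of Ref.~\cite{WZ} and a contact $D\bar D\to J/\psi\pi$ transition, the loop is proportional to
\begin{equation}
\int\frac{d^4q_2}{(2\pi)^4}\,
\frac{[(q_2-q_1)\cdot V]\,[(q_2-q_3)\cdot W]}{(q_1^2-m_1^2)(q_2^2-m_2^2)(q_3^2-m_3^2)},
\end{equation}
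where
\begin{equation}
V_\sigma=\epsilon_{\alpha\rho\sigma\lambda}\varepsilon_\gamma^\alpha P^\rho p_1^\lambda,\qquad
W_\mu=\epsilon_{\mu\nu\beta\tau}p_2^\nu\varepsilon_\psi^\beta p_3^\tau .
\end{equation}
The term $q_1^\lambda q_1^\kappa/m_1^2$ of the $D^*$ propagator has dropped out against the first $\epsilon$ tensor. Since $V\cdot P=V\cdot Q=W\cdot Q=0$, the numerator equals $4(q_2\cdot V)(q_2\cdot W)$.

We introduce Feynman parameters and shift $q_2=\ell+x_1P+x_3Q$, so that $q_2\cdot V=\ell\cdot V$. Only the $\ell^\mu\ell^\nu$ term survives the integration, and it gives $V\cdot W\propto X_t$. The five coefficient functions used in Ref.~\cite{WZ} thus reduce to one,
\begin{gather}
L(t)=-\int_{x_i\ge0}d^3x\,\delta\Big(1-\sum_ix_i\Big)\ln(\Delta-i0),\label{eq:L}\\
\Delta=x_1m_1^2+x_2m_2^2+x_3m_3^2-x_1x_2s-x_2x_3t-x_1x_3m_\pi^2 .
\end{gather}
Up to a constant, $L$ is twice the Passarino--Veltman function $C_{00}$~\cite{PV}. The ultraviolet divergence and the scale in the logarithm do not depend on $t$.

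From now on $L$ denotes the sum of the two loops in Eq.~\eqref{eq:masses}, which have equal couplings for an isoscalar source. The amplitude without a pole is then
\begin{equation}\label{eq:null}
F(t)=c+g\,L(t),
\end{equation}
with arbitrary complex $c(s)$ and $g(s)$. The constant $c$ absorbs the divergence and also allows direct production in the $1^-$ wave. All vector charmonia in the initial state, including a possible $G(3900)$, enter $F$ only through $c$ and $g$. Form factors are discussed in Sec.~\ref{sec:ff}.

\subsection{Direction of the Loop in the Argand Plane}\label{sec:sector}

We first write each loop as a positive superposition of two-point functions. The standard substitution $x_2=y$, $x_1=(1-y)z$, $x_3=(1-y)(1-z)$ turns Eq.~\eqref{eq:L} into
\begin{equation}\label{eq:bubble}
\int_0^1dz\,b(S_z,M_z),\qquad
b(S,M)=-\int_0^1dy\,(1-y)\ln\big[ym_2^2+(1-y)M^2-y(1-y)S-i0\big],
\end{equation}
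where
\begin{equation}\label{eq:SM}
S_z=zs+(1-z)t-z(1-z)m_\pi^2,\qquad
M_z^2=zm_1^2+(1-z)m_3^2-z(1-z)m_\pi^2 .
\end{equation}
The mass $M_z$ is independent of $t$, while $S_z$ increases with $t$.

The function $b$ is continuous, so $L$ is continuous even at the Landau point. This agrees with the cancellation found in Ref.~\cite{WLZ}. In any case, the Coleman--Norton condition holds only for
\begin{equation}
0\le s-(m_1+m_2)^2\le\frac{m_2}{m_3}\big[(m_1-m_3)^2-m_\pi^2\big]
\end{equation}
(see Refs.~\cite{LOZ,GLS}). This gives $\sqrt s\simeq3879.9$--$3880.1$~MeV for the charged $D^*$ and no solution for the neutral one. The structure found above 3.95~GeV in Ref.~\cite{WZ} is therefore not a TS in the physical region.

We now determine the phase of
\begin{equation}
b'\equiv\frac{\partial b}{\partial S}=\int_0^1dy\,\frac{w(y)}{ym_2^2+(1-y)M^2-y(1-y)S-i0},\qquad w(y)=y(1-y)^2 .
\end{equation}
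For $S<(M+m_2)^2$ the denominator is positive, so $b'$ is real and positive. For $S>(M+m_2)^2$ the denominator is $S(y-y_+)(y-y_-)$, with both roots in $(0,1)$. They are given by
\begin{equation}\label{eq:roots}
a_\pm\equiv2y_\pm-1=d\pm\sigma,\qquad d=\frac{M^2-m_2^2}{S},\qquad
\sigma^2=\Big[1-\frac{(M+m_2)^2}{S}\Big]\Big[1-\frac{(M-m_2)^2}{S}\Big].
\end{equation}
The principal-value integral that we need is elementary. For $0<y_0<1$,
\begin{equation}
{\rm P}\!\int_0^1\frac{w(y)\,dy}{y-y_0}
=w(y_0)\ln\frac{1-y_0}{y_0}+\frac13-\frac32y_0+y_0^2
=-\frac16-2w(y_0)\,\chi(2y_0-1),
\end{equation}
where
\begin{equation}\label{eq:chi}
\chi(a)=\frac{a}{1-a^2}+\artanh a
\end{equation}
is odd and increasing. Partial fractions, with $y_+-y_-=\sigma$, then give
\begin{equation}\label{eq:bprime}
b'=\frac{1}{S\sigma}\Big\{w(y_+)\big[i\pi-2\chi(a_+)\big]+w(y_-)\big[i\pi+2\chi(a_-)\big]\Big\}.
\end{equation}
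The weights $w(y_\pm)$ are positive. If $|a_\pm|\le\bar a<1$, the phase of $b'$ therefore differs from $\pi/2$ by at most $\arctan[2\chi(\bar a)/\pi]$.

It remains to bound $a_\pm$ uniformly in $z$ and $t$. Let $m_*=\min(m_3,m_1-m_\pi)$ and $W_0=\sqrt s-m_\pi$. In the physical region $t\le W_0^2$. Applying the identity
\begin{equation}
z(x+m_\pi)^2+(1-z)x^2-z(1-z)m_\pi^2=(x+zm_\pi)^2
\end{equation}
to Eq.~\eqref{eq:SM}, with $x=W_0$ and with $x=m_*$, we obtain
\begin{equation}\label{eq:SMbound}
\sqrt{S_z}\le W_0+zm_\pi,\qquad m_*+zm_\pi\le M_z\le m_1 .
\end{equation}
For both loops $m_*+m_2\ge m_0\equiv3732.1$~MeV. If $W_0\le m_0$, no two-point function is above threshold and $b'>0$ throughout. Otherwise, Eqs.~\eqref{eq:roots} and \eqref{eq:SMbound} give, above threshold,
\begin{equation}
\sigma^2\le1-\Big(\frac{m_0+zm_\pi}{W_0+zm_\pi}\Big)^2\le1-\frac{m_0^2}{W_0^2},\qquad
|d|\le\frac{|M_z-m_2|}{M_z+m_2}\le0.037 .
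\end{equation}
We accordingly define
\begin{equation}\label{eq:delta}
v=\sqrt{1-\frac{m_0^2}{(\sqrt s-m_\pi)^2}},\qquad
\tan\delta=\frac2\pi\,\chi(v+0.037),
\end{equation}
and set $\delta=0$ for $W_0\le m_0$. The condition $v+0.037<1$ holds up to about 13~GeV, and then $\delta<\pi/2$.

We have shown that $0\le\arg b'\le\pi/2+\delta$ on both sides of the threshold. At the threshold itself $b$ is continuous and $b'$ is integrable. The sector is convex, so it is preserved by integration over $S$ and $z$ and by the sum over the two loops. For any two points $t<t'$ of the physical spectrum we conclude that
\begin{equation}\label{eq:sector}
0\le\arg\big[L(t')-L(t)\big]\le\frac\pi2+\delta .
\end{equation}
No nonrelativistic expansion has been made, and the TS window is included. If the couplings of the two loops differ in modulus, Eq.~\eqref{eq:sector} is unchanged. If they differ by a phase $\vartheta$, the sector widens by at most $|\vartheta|$.

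\subsection{Angular Weights}\label{sec:weights}

We next extract $F$ from the events. We use the method of moments~\cite{DDF,Beaujean} and the usual separation of the Dalitz variables from the orientation of the decay plane~\cite{DPD}. The best available descriptions of this reaction fit a parametrized lineshape for each wave~\cite{EDV}. Here we choose weights for which the unknown functions cancel.

In the $e^+e^-$ frame we take $\hat z$ along the $J/\psi$ and $\hat y$ normal to the decay plane:
\begin{equation}
p_1=(\omega_1,r,0,l_1),\qquad p_2=(\omega_2,-r,0,l_2),\qquad p_3=(E,0,0,p),\qquad l_1+l_2=-p .
\end{equation}
Let $m$ be the $J/\psi$ mass, and let $\bar l_i=(El_i-p\,\omega_i)/m$ be the longitudinal pion momenta in its rest frame. We denote by $T_{ij}$ the amplitude for photon polarization $i$ and $J/\psi$ polarization $j$. The longitudinal $J/\psi$ vector is $(p,0,0,E)/m$.

Components with exactly one index $y$ vanish by parity. The $A$ and $B$ terms of Eq.~\eqref{eq:amp} are diagonal, with equal $xx$ and $yy$ entries. Evaluating the determinant in Eq.~\eqref{eq:X}, we find
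\begin{equation}\label{eq:T}
\begin{aligned}
T_{xx}&=A+\sqrt s\,m\,\big[l_1\bar l_2F(t)+l_2\bar l_1F(u)\big],\\
T_{xx}-T_{yy}&=\sqrt s\,E\,r^2\,\big[F(t)+F(u)\big],\\
T_{xz}&=\sqrt s\,m\,r\,\big[l_1F(t)-l_2F(u)\big],\\
T_{zx}&=-\sqrt s\,m\,r\,\big[\bar l_2F(t)-\bar l_1F(u)\big].
\end{aligned}
\end{equation}
For real vectors $e$ and $a$ we write $eTa=e_iT_{ij}a_j$. In the interior of the Dalitz plot, choose $e=(1,1,0)$ and
\begin{equation}\label{eq:vectors}
a_t=\frac{(-ml_2,\;ml_2,\;-Er)}{\sqrt s\,Emp\,r^2},\qquad
a_u=\frac{(-ml_1,\;ml_1,\;Er)}{\sqrt s\,Emp\,r^2},\qquad
a_0=(1,0,0)-\sqrt s\,m\,(l_1\bar l_2\,a_t+l_2\bar l_1\,a_u).
\end{equation}
The first three lines of Eq.~\eqref{eq:T}, together with $l_1+l_2=-p$, give
\begin{equation}\label{eq:inverse}
eTa_t=F(t),\qquad eTa_u=F(u),\qquad eTa_0=A .
\end{equation}

These combinations can be measured with unpolarized beams and the decay $J/\psi\to\ell^+\ell^-$. Let $n$ be the beam direction in the frame above. Let $n'$ be the lepton direction in the $J/\psi$ rest frame, reached by a boost along $\hat z$. Neglecting the lepton masses,
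\begin{equation}\label{eq:dist}
\frac{d\sigma}{dt\,du\,d\Omega_n\,d\Omega_{n'}}
=\mathcal N\Big(\frac{3}{8\pi}\Big)^2(\delta_{ii'}-n_in_{i'})(\delta_{jj'}-n'_jn'_{j'})\,T_{ij}T^*_{i'j'} ,
\end{equation}
where $\mathcal N$ depends only on $s$. Define $\mathcal W_{aa'}(n)=2\,a\cdot a'-5(n\cdot a)(n\cdot a')$. The isotropic averages
\begin{equation}
\langle n_in_j\rangle=\tfrac13\delta_{ij},\qquad
\langle n_in_jn_kn_l\rangle=\tfrac1{15}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})
\end{equation}
imply
\begin{equation}
\frac{3}{8\pi}\int d\Omega_n\,(\delta_{ij}-n_in_j)\,\mathcal W_{aa'}(n)=\tfrac12(a_ia'_j+a'_ia_j).
\end{equation}
It follows that
\begin{equation}\label{eq:moment}
\int d\Omega_n\,d\Omega_{n'}\,\mathcal W_{ee}(n)\,\mathcal W_{aa'}(n')\,
\frac{d\sigma}{dt\,du\,d\Omega_n\,d\Omega_{n'}}
=\mathcal N\Rea\big[(eTa)(eTa')^*\big].
\end{equation}
By Eq.~\eqref{eq:inverse}, all six real bilinears of $A$, $F(t)$ and $F(u)$ are therefore observable at each Dalitz point.

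In particular, let $\hat e$ and $\hat a_t$ be the unit vectors along $e$ and $a_t$, and give each event the bounded weight
\begin{equation}\label{eq:weight}
\mathsf w=\big[2-5(n\cdot\hat e)^2\big]\big[2-5(n'\cdot\hat a_t)^2\big].
\end{equation}
The weighted $J/\psi\pi^+$ spectrum is
\begin{equation}\label{eq:spectrum}
\frac{d\sigma_{\mathsf w}}{dt}=\mathcal N\,\Phi(t)\,|F(t)|^2,\qquad
\Phi(t)=\int du\,\frac{s\,E^2m^2p^2r^4}{2\,(2m^2l_2^2+E^2r^2)} .
\end{equation}
The function $\Phi$ is purely kinematic. The amplitudes $A$ and $B$, the reflection $F(u)$, and all their interferences with $F(t)$ have cancelled.

The moment with $a=a_t$ and $a'=a_0$ gives $\Rea[F(t)A^*]$, which is linear in the signal. Together with the two moduli it fixes $F(t)/A$ up to complex conjugation. If $A$ is a $\pi\pi$ $S$ wave, it is constant at fixed dipion mass and serves as a reference for the Argand curve of $F$. A second dipion mass, where the phase of $A$ differs by a known amount other than $0$ or $\pi$, removes the remaining ambiguity.

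\section{Results and Discussions}\label{sec:res}

\subsection{Bound on the Lineshape without a Pole}

Take any three points $t_1<t_2<t_3$ of the physical spectrum, with masses $M_i=\sqrt{t_i}$, and write
\begin{equation}
F_i=F(t_i),\qquad \mathcal I_i=|F_i|^2,\qquad f_1=F_2-F_1,\qquad f_2=F_3-F_2 .
\end{equation}
For the amplitude of Eq.~\eqref{eq:null}, the constant $c$ drops out of $f_1$ and $f_2$, and $g$ rotates both by the same angle. By Eq.~\eqref{eq:sector} the angle between them is at most $\pi/2+\delta$, that is,
\begin{equation}\label{eq:chord}
\Rea(f_1f_2^*)\ge-\sin\delta\,|f_1||f_2| .
\end{equation}
This implies $|f_1+f_2|^2\ge(1-\sin\delta)(|f_1|^2+|f_2|^2)$. If $f_1+f_2=0$, the three amplitudes thus coincide. Otherwise, the identity $(f_1+f_2)F_2=f_2F_1+f_1F_3$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:general}
\mathcal I_2\le\frac{|f_1|^2+|f_2|^2}{|f_1+f_2|^2}\,(\mathcal I_1+\mathcal I_3).
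\end{equation}
In both cases we arrive at our main result,
\begin{equation}\label{eq:main}
\boxed{\;\mathcal I_2\le K\,(\mathcal I_1+\mathcal I_3),\qquad K=\frac1{1-\sin\delta}\;}
\end{equation}
with $\delta$ given by Eq.~\eqref{eq:delta}. The constant depends only on $\sqrt s$ and the meson masses. Some values are listed in Table~\ref{tab:1}.

\begin{table}[!ht]
\caption{Values of $v$ and $\delta$ from Eq.~\eqref{eq:delta}, of $K$ from Eq.~\eqref{eq:main}, and of $\nu_0$ from Eq.~\eqref{eq:nu}, all rounded upward. The last column is the energy of Ref.~\cite{X3790}. Like the others, it refers to the $D^*\bar DD$ loop only.}\label{tab:1}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\sqrt s$ (GeV)&3.88&3.90&3.95&4.00&4.682\\\hline
$v$&0.067&0.123&0.202&0.256&0.571\\
$\delta$ ($^\circ$)&7.6&11.7&17.6&21.6&46.7\\
$K$&1.16&1.26&1.44&1.59&3.68\\
$\nu_0$&1.15&1.23&1.37&1.48&2.52
\end{tabular}
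\end{ruledtabular}
\end{table}

Equation~\eqref{eq:main} is linear in the intensities. It therefore also holds for averages over three ordered, disjoint bins, and for resolution smearing away from the ends of the spectrum. Intensities from several beam energies may be added if the largest $K$ is used. The unknown normalization $\mathcal N$ cancels.

For $\delta=0$, Eq.~\eqref{eq:chord} is the condition known in geometry for curves with increasing chords~\cite{Rote}. Equality in Eq.~\eqref{eq:main} is then reached by the right-angle turn of an $S$-wave cusp~\cite{Wigner}, with $c$ chosen such that $F_2=f_1-f_2$. The bound does not hold for triangle loops in general. A scalar triangle diverges at its TS and violates it for every $K$. The result depends on the $\epsilon$ tensor at the photon vertex, which led to Eq.~\eqref{eq:L}.

\subsection{Form Factors and Other Backgrounds}\label{sec:ff}

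Every lineshape test needs some restriction on the background, because a polynomial of high degree can imitate any peak. We give three results that relax Eq.~\eqref{eq:null}.

First, suppose that $F=c+gL+R(t)$, with $|R|\le\epsilon$ at the three points. Applying Eq.~\eqref{eq:main} to $F-R$ and using the triangle inequality, we get
\begin{equation}\label{eq:robust}
\sqrt{\mathcal I_2}\le\sqrt{K(\mathcal I_1+\mathcal I_3)}+(1+\sqrt{2K})\,\epsilon .
\end{equation}
Only the variation of $R$ matters, since its constant part can be moved into $c$. Loops with other charmed-meson intermediate states, which are not included in Ref.~\cite{WZ} either, contribute to $R$.

Second, suppose that $R/g$ is real but otherwise arbitrary. Equation~\eqref{eq:sector} shows that $\Ima(F/g)$ is still nondecreasing in $t$. The Argand curve then advances monotonically in one fixed direction and cannot form a resonance loop. An example is a monopole form factor on the spectator line. It subtracts from $L$ the same function with $m_2\to\Lambda$, which is real for $\Lambda>W_0-m_*$ by Eq.~\eqref{eq:SMbound}.

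Third, we treat the form factor of Ref.~\cite{WZ} in the heavy-meson limit. We let $m_D\to\infty$ at fixed $m_\pi$, $m_1-m_3$ and kinetic energies, and neglect isospin splittings. Define
\begin{equation}
k_1^2=m_D(\sqrt s-m_1-m_2)>0,\qquad k=\tfrac12\sqrt{t-t_{\rm th}},\qquad t_{\rm th}=(m_2+m_3)^2,
\end{equation}
with $k=i|k|$ below threshold. In this limit $\delta\to0$. Equation~\eqref{eq:bprime} gives $b=\text{const}+i\pi\sigma/2$, with $m_D^2\sigma^2=zk_1^2+(1-z)k^2$. Each loop becomes
\begin{equation}\label{eq:heavy}
\text{const}+\frac{i\pi}{3m_D}\,\frac{k_1^3-k^3}{k_1^2-k^2}
=\text{const}+\frac{i\pi}{3m_D}\Big(k_1+\frac{k^2}{k_1+k}\Big).
\end{equation}

A monopole with $\Lambda_i=m_i+\alpha\Lambda_{\rm QCD}$ on each line adds seven terms of the same form, with alternating signs. In each of them $k_1^2$, $k^2$ or both are lowered by multiples of $\kappa^2=m_D\alpha\Lambda_{\rm QCD}$. If only $k_1$ is replaced, by $i\kappa'$, then
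\begin{equation}
i\Big(k_1+\frac{k^2}{k_1+k}\Big)\to-\kappa'+\frac{k^2}{\kappa'}+O(k^3/\kappa^2).
\end{equation}
The case where only $k$ is replaced follows from the symmetry of Eq.~\eqref{eq:heavy}, and the remaining terms are real and analytic. For $|k|\le k_1$, the form factor therefore adds a constant and a \emph{real} multiple of $k^2$, up to corrections of relative order $k_1^2/\kappa^2$.

We now show that such a term does not weaken the bound, whatever its size. The derivative of Eq.~\eqref{eq:heavy} with respect to $k^2$ is a positive multiple of
\begin{equation}
h=\frac{ik_1(2k_1+k)}{(k_1+k)^2}.
\end{equation}
For $0\le k\le k_1$ it is purely imaginary, with $\Ima h\ge3/4$. For $k=ixk_1$ with $0\le x\le1$,
\begin{equation}
h=\frac{x(3+x^2)+2i}{(1+x^2)^2},\qquad
\frac{(\Rea h)^2}{\Ima h}=\frac12\Big(x+\frac{2x}{1+x^2}\Big)^2\le2 .
\end{equation}
Throughout the window $|k|\le k_1$ we thus have $\Rea h\ge0$, $\Ima h\ge1/2$ and $(\Rea h)^2\le2\Ima h$. Take two values $h$ and $h'$, ordered so that $\Rea h\ge\Rea h'$. For any real $\rho$,
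\begin{equation}
\Rea\big[(h+\rho)(h'+\rho)^*\big]
\ge\Ima h\,\Ima h'-\tfrac14(\Rea h-\Rea h')^2
\ge\tfrac12\Ima h-\tfrac14(\Rea h)^2\ge0 .
\end{equation}
Integration over the two intervals gives $\Rea(f_1f_2^*)\ge0$. Equation~\eqref{eq:general} then yields
\begin{equation}\label{eq:Kone}
\mathcal I_2\le\mathcal I_1+\mathcal I_3\qquad\text{for}\quad|M_i-2m_D|\le\sqrt s-m_{D^*}-m_D ,
\end{equation}
in the heavy-meson limit and for an arbitrary real linear term added to $L$.

We have not proved Eq.~\eqref{eq:main} for the complete three-monopole form factor at physical masses. For $\alpha=1.5$ one has $\kappa\simeq0.8$~GeV, and the expansion parameter $k_1^2/\kappa^2$ grows from below 0.1 at 3.90~GeV to about 0.4 at 4.00~GeV. For any specified form factor, Eq.~\eqref{eq:general} remains exact. Its coefficient is fixed by the loop alone and is independent of $c$ and $g$.

\subsection{Signals of a Pole}

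Consider a resonance on a constant background,
\begin{equation}
F(t)=c+\frac{g_r}{t-m_R^2+im_R\Gamma_R}.
\end{equation}
Choose $t_2=m_R^2$ and $t_{1,3}=m_R^2\mp\nu\,m_R\Gamma_R$, which corresponds to masses near $m_R\mp\nu\Gamma_R/2$. Then $f_2/f_1=(i-\nu)/(i+\nu)$, and the cosine of the turning angle is $(1-\nu^2)/(1+\nu^2)$. Equation~\eqref{eq:chord} fails precisely when
\begin{equation}\label{eq:nu}
\nu>\nu_0=\sqrt{2K-1},
\end{equation}
for every $c$ and every $g_r\neq0$. For $c=0$ one has $\mathcal I_2/(\mathcal I_1+\mathcal I_3)=(1+\nu^2)/2$, so the intensity bound fails at the same point. A large interfering constant can hide the resonance from Eq.~\eqref{eq:main}, but not from Eq.~\eqref{eq:chord}.

For $\sqrt s\le4.0$~GeV, Table~\ref{tab:1} gives $\nu_0/2\le0.74$. As an example, take the state assumed in Ref.~\cite{WZ}, with $m_R=3.728$~GeV and $\Gamma_R=20$~MeV. Outer points about 30~MeV from the peak correspond to $\nu=3$ and are accessible for $\sqrt s\gtrsim3.90$~GeV. The resonance factor alone then gives a ratio of 5, against $K\le1.59$.

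In the converse direction, a violation limits the position of a pole. We sum $P$-wave $D\bar D$ rescattering in the effective-range approximation,
\begin{equation}\label{eq:ere}
F(t)=\frac{c+gL(t)}{Z(k)},\qquad Z(k)=1+\beta_2k^2+\beta_3k^3 .
\end{equation}
The coefficients may be complex, to allow for inelasticity. A Breit--Wigner denominator is the case $\beta_3=0$. The zeros of $Z$ are the poles of the $D\bar D$ amplitude on the two sheets joined at threshold. Suppose that the data give
\begin{equation}
\eta\equiv\frac{\mathcal I_2}{K(\mathcal I_1+\mathcal I_3)}>1 .
\end{equation}
Then $Z$ is not constant. Let $k_p$ be its zero of smallest modulus, and let $x=\max_i|k(t_i)|/|k_p|$.

The polynomial $Z(|k_p|\zeta)=1+\gamma_2\zeta^2+\gamma_3\zeta^3$ has no zero for $|\zeta|<1$. As in the Schur--Cohn criterion, the function
\begin{equation}
\frac{\gamma_3^*+\gamma_2^*\zeta+\zeta^3}{1+\gamma_2\zeta^2+\gamma_3\zeta^3}
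\end{equation}
has unit modulus on the circle and is bounded by one inside. The Schwarz--Pick lemma at $\zeta=0$ gives $|\gamma_2|\le1-|\gamma_3|^2$. At the three points we therefore have
\begin{equation}
|Z-1|\le(1-|\gamma_3|^2)x^2+|\gamma_3|x^3\le x^2+\tfrac14x^4\equiv\xi .
\end{equation}
The product $ZF$ obeys Eq.~\eqref{eq:main}. Hence either $\xi\ge1$ or $\eta\le(1+\xi)^2/(1-\xi)^2$. In both cases $\xi\ge(\sqrt\eta-1)/(\sqrt\eta+1)$. Solving for $x$, we find a pole at $t_p$ with
\begin{equation}\label{eq:pole}
|t_p-t_{\rm th}|\le C(\eta)\max_i|t_i-t_{\rm th}|,\qquad
\frac1{C(\eta)}=2\left[\sqrt{\frac{2\sqrt\eta}{1+\sqrt\eta}}-1\right].
\end{equation}
For $\eta=2$, 4 and 10, $C$ is below 6.1, 3.3 and 2.2, respectively. No fit of the scattering parameters is required.

\subsection{Experimental Considerations}

Equation~\eqref{eq:amp} leaves out one of the five independent amplitudes, and this assumption can be checked with the same events. Using the last line of Eq.~\eqref{eq:T} and $\bar l_1+\bar l_2=-p\sqrt s/m$, we also obtain $F(t)=e'Ta'$, with
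\begin{equation}
e'=\frac{(-m\bar l_1,\;m\bar l_1,\;Er)}{s\,Ep\,r^2},\qquad a'=(1,1,0).
\end{equation}
The two determinations of $|F(t)|^2$ must agree, and both must be independent of $u$.

One known contribution outside Eq.~\eqref{eq:amp} is the $Z_c(3900)$. With lowest-order vertices its amplitude is
\begin{equation}
G(t)\Big[\varepsilon_\gamma\cdot\varepsilon_\psi+\frac{(\varepsilon_\gamma\cdot p_1)(\varepsilon_\psi\cdot p_2)}{m_Z^2}\Big]+(p_1\leftrightarrow p_2).
\end{equation}
The first term belongs to $A$ and cancels. Contracting the rest with $e$ and $a_t$ shifts the extracted $F(t)$ by
\begin{equation}
\frac{\bar\omega_2\,G(t)-(m+\bar\omega_1)\,G(u)}{\sqrt s\,E\,m\,m_Z^2},\qquad\bar\omega_i=\frac{p_i\cdot p_3}{m}.
\end{equation}
Since $X_t\sim\sqrt s\,m|\mathbf p_1||\mathbf p_2|$, the false signal is of order $|\mathbf p_1||\mathbf p_2|/m_Z^2$ relative to the $Z_c$ amplitude. This is about one percent for $\sqrt s\le4.0$~GeV, where the $Z_c$ mass also lies outside the Dalitz plot.

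The statistical cost of the weight is bounded as well. The angular density in Eq.~\eqref{eq:dist} is at most $9/4$ times the isotropic one, for which $\langle\mathsf w^2\rangle=(7/3)^2$. A bin with $N$ events and full acceptance thus has a weighted yield with standard deviation at most $3.5\sqrt N$. Acceptance corrections must be included in an actual analysis. We have not analyzed data, and the test will need much larger samples near 3.9~GeV than those of Ref.~\cite{BEScs}.

\section{Summary}\label{sec:sum}

We have turned the search for a $(I,J^{PC})=(1,1^{--})$ state in $e^+e^-\to J/\psi\,\pi^+\pi^-$, proposed in Ref.~\cite{WZ}, into a test that needs no fitted couplings. The weight of Eq.~\eqref{eq:weight} gives the intensity of the $1^-$ $J/\psi\pi$ amplitude, free of the $\pi\pi$ $S$ wave, the spin-conserving background and the reflection. For pointlike vertices the $D^*\bar DD$ loop obeys the sector condition of Eq.~\eqref{eq:sector} over the whole spectrum. This extends the local cancellations of Ref.~\cite{WLZ} to a global constraint on the lineshape.

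As a consequence, for $\sqrt s\le4.0$~GeV the loop and a constant production term cannot produce an intensity larger than 1.59 times the sum of the intensities at any two points on opposite sides. The factor is one in the heavy-meson limit, where the leading form-factor correction can also be included near threshold. A resonance violates the corresponding condition on the Argand curve for any constant background. Within the effective-range approximation, a violation of the intensity bound locates a pole through Eq.~\eqref{eq:pole}. Larger data samples would allow this test to be applied near the $D\bar D$ threshold, including the mass region of the $X(3790)$.

\end{document}
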